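\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{S^{*}\mathbb{R}^{n}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}^{p}_{FIO}}
\newcommand{\Ho}{\mathcal{H}^{1}_{FIO}}
\newcommand{\Hi}{\mathcal{H}^{\infty}_{FIO}}
\newcommand{\Ga}{\mathcal{G}^{*}_{\alpha}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ds}{\frac{\mathrm{d}\sigma}{\sigma}}
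\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Hardy spaces for Fourier integral operators]{$L^{p}$, BMO and holomorphic characterizations of the Hardy spaces for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Liu, Rozendaal and Song characterized $\Ho(\Rn)$ by square functions and maximal functions of the parabolic frequency localizations $\ph_{\w}(D)f$. We show that the plain $L^{1}$ norm of these localizations suffices, and we prove a version of this result for every $0<p\leq\infty$. For $p=\infty$ the correct norm is that of $\BMO$ on the cosphere bundle. No description that treats each direction separately exists, which answers a question of these authors in the negative. We also find the exact range of the $\Ga$ characterization. Finally, we prove that an explicit Poisson transform maps $\Hp(\Rn)$ isomorphically onto the holomorphic Hardy space of the tube over the unit ball for $0<p<\infty$, and onto its $\BMO$ analogue for $p=\infty$.
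\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
In dimensions $n\geq2$, Fourier integral operators (FIOs) of order zero lose derivatives on $L^{p}(\Rn)$ for $p\neq2$. Smith \cite{Smith} found a space $\Ho(\Rn)$ on which there is no loss, by lifting functions to the cosphere bundle $\Sp=\Rn\times S^{n-1}$ and using its contact geometry. The spaces $\Hp=\Hp(\Rn)$ were then constructed by Hassell, Portal and Rozendaal \cite{HPR} for $1\leq p\leq\infty$, and by Liu, Rozendaal and Song \cite{LRS} for $0<p<1$. The whole scale is used in the regularity theory of rough wave equations \cite{LRSwave}.

The definition of $\Hp$ involves tent spaces. In applications one prefers to work with the function
\[
Uf(x,\w):=\ph_{\w}(D)f(x),
\]
where $\ph_{\w}$ is a symbol supported in a paraboloid with axis $\w$. For $1<p<\infty$, Rozendaal \cite{Roz} showed that the $L^{p}$ norm of $Uf$ is equivalent to the $\Hp$ norm of $f$, up to a low-frequency term. For $p\leq1$, the characterizations in \cite{FLRS,LRS} apply a square function or a maximal function to $Uf$. For $p=\infty$, a description in terms of $Uf$ was left open in \cite{Roz} and \cite{FLRS}.

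In this article we remove the square functions and maximal functions for $p\leq1$, and we settle the case $p=\infty$. It turns out that $Uf$ behaves like the boundary value of a holomorphic function. We make this exact by identifying $\Hp$ with a Hardy space of holomorphic functions.

\subsection{Statement of results}
Let $n\geq2$. We write $z=(x,\w)$ and $z'=(y,\nu)$ for points of $\Sp$, and $B_{t}(z)$ for the balls of the contact metric $d$. This metric, the symbols $\ph_{\w}$, and the wave packets $\psi_{\w,\sigma}$ and $\theta_{\w,\sigma}$ are recalled in Section \ref{sec:prelim}. Fix a radial $q\in C^{\infty}_{c}(\Rn)$ with $0\leq q\leq1$, equal to $1$ for $|\xi|\leq2$ and to $0$ for $|\xi|\geq4$.

\begin{definition}[\cite{HPR,LRS}]
The space $\Hp$ consists of the $f\in\Sw'(\Rn)$ for which the following quantity is finite. For $0<p<\infty$,
\[
\|f\|_{\Hp}:=\|q(D)f\|_{L^{p}}+\bigg(\int_{\Sp}\Big(\int_{0}^{1}\fint_{B_{\sqrt{\sigma}}(z)}|\psi_{\nu,\sigma}(D)f(y)|^{2}\ud z'\ds\Big)^{p/2}\ud z\bigg)^{1/p},
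\]
and
\[
\|f\|_{\Hi}:=\|q(D)f\|_{L^{\infty}}+\sup_{z\in\Sp,\,0<t\leq1}\Big(\int_{0}^{t^{2}}\fint_{B_{t}(z)}|\psi_{\nu,\sigma}(D)f(y)|^{2}\ud z'\ds\Big)^{1/2}.
\]
\end{definition}

Let $\Phi\in\Sw(\Rn)$ satisfy $\Phi(0)=1$, and put $f_{\sigma}:=\Phi(\sigma D)f$. For $\alpha>0$, set
\begin{align*}
\mathcal{N}f(z)&:=\sup_{\sigma>0}\ \sup_{z'\in B_{\sqrt{\sigma}}(z)}|Uf_{\sigma}(z')|,\\
\Ga f(z)&:=\Big(\int_{0}^{1}\int_{\Sp}\frac{|\theta_{\nu,\sigma}(D)f(y)|^{2}}{\sigma^{n}(1+\sigma^{-1}d(z,z')^{2})^{n\alpha}}\ud z'\ds\Big)^{1/2}.
\end{align*}
The space $\BMO(\Sp)$ is defined by the balls of $d$, and
\[
\|G\|_{\bmo(\Sp)}:=\|G\|_{\BMO(\Sp)}+\sup_{z}\fint_{B_{1}(z)}|G|.
\]
When we take a norm of $Uf$, we mean the norm of a measurable function $G$ with $G(\cdot,\w)=\ph_{\w}(D)f$ for almost all $\w$. The norm is infinite if there is no such function. All equivalences below hold for every $f\in\Sw'(\Rn)$, so one side is finite exactly when the other is.

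Our main result is the following.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item\label{it:one} One has
\begin{align*}
\|f\|_{\Ho}&\eqsim\|q(D)f\|_{L^{1}(\Rn)}+\|Uf\|_{L^{1}(\Sp)},\\
\|f\|_{\Hi}&\eqsim\|q(D)f\|_{L^{\infty}(\Rn)}+\|Uf\|_{\BMO(\Sp)}.
\end{align*}
\item\label{it:two} Let $0<p<\infty$ and $\alpha>\max(1,2/p)$. Then $\|f\|_{\Hp}$ is equivalent to the sum of $\|q(D)f\|_{L^{p}(\Rn)}$ and any one of
\[
\liminf_{\sigma\to0}\|Uf_{\sigma}\|_{L^{p}(\Sp)},\qquad\|\mathcal{N}f\|_{L^{p}(\Sp)},\qquad\|\Ga f\|_{L^{p}(\Sp)}.
\]
\item If $0<p<\infty$ and $0<\alpha\leq\max(1,2/p)$, then the inequality $\|\Ga f\|_{L^{p}(\Sp)}\lesssim\|f\|_{\Hp}$ fails.
\end{enumerate}
\end{theorem}

The regularization in \eqref{it:two} is there because $Uf$ need not be a function when $p<1$.

In \cite[Remark 4.2]{FLRS} it is asked whether $\|f\|_{\Hi}$ is equivalent to
\[
\|q(D)f\|_{L^{\infty}}+\esssup_{\w}\|\ph_{\w}(D)f\|_{\BMO(\Rn)}.
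\]
The answer is negative, and it stays negative whatever replaces $\BMO(\Rn)$.

\begin{theorem}\label{thm:neg}
\leavevmode
\begin{enumerate}
\item\label{it:n1} There is a radial $f\in\Hi$ such that $\ph_{\w}(D)f\notin\BMO(\Rn)$ for every $\w\in S^{n-1}$.
\item\label{it:n2} Let $\lambda\geq16$. If $\widehat{f}$ is supported in $\{|\xi|\leq\lambda\}$, then
\[
\|\ph_{\w}(D)f\|_{\BMO(\Rn)}\lesssim\sqrt{\log\lambda}\,\|f\|_{\Hi}\qquad(\w\in S^{n-1}).
\]
For some nonzero $f\in\Hi$ of this type, the reverse inequality holds for all $\w$. The constants do not depend on $\lambda$.
\item\label{it:n3} There are no maps $N_{\w}:\Sw'(\Rn)\to[0,\infty]$, $\w\in S^{n-1}$, such that
\begin{equation}\label{eq:impossible}
\|f\|_{\Hi}\eqsim\|q(D)f\|_{L^{\infty}}+\esssup_{\w}N_{\w}(\ph_{\w}(D)f)\qquad(f\in\Hi).
\end{equation}
\end{enumerate}
\end{theorem}

Our last characterization involves no cutoff functions. Let $T:=\{x+iy\in\mathbb{C}^{n}\mid|y|<1\}$, a tube whose boundary is a copy of $\Sp$. Write $X^{p}:=L^{p}(\Sp)$ for $p<\infty$ and $X^{\infty}:=\bmo(\Sp)$. Let $\mathcal{O}^{p}(T)$ consist of the holomorphic $u$ on $T$ with
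\[
\|u\|_{\mathcal{O}^{p}(T)}:=\sup_{0<r<1}\|(x,\w)\mapsto u(x-ir\w)\|_{X^{p}}<\infty.
\]
For $p<\infty$ this is the Hardy space of $T$ with respect to surface measure. For $f\in\Sw'(\Rn)$ and $\zeta\in T$, set
\[
Pf(\zeta):=(2\pi)^{-n}\int_{\Rn}e^{i\zeta\cdot\xi-\lb\xi\rb}\lb\xi\rb^{\frac{n-1}{4}}\widehat{f}(\xi)\ud\xi.
\]
The integral is the action of $\widehat{f}$ on a Schwartz function, and $Pf$ is holomorphic on $T$.

\begin{theorem}\label{thm:hol}
For every $0<p\leq\infty$, the map $P:\Hp\to\mathcal{O}^{p}(T)$ is a bijection, and $\|Pf\|_{\mathcal{O}^{p}(T)}\eqsim\|f\|_{\Hp}$.
\end{theorem}

\subsection{Comparison to previous work}
Let $\HT^{p}(\Rn)$ be the local Hardy space. For $0<p<\infty$ and $f\in\Sw'(\Rn)$, it is known that
\begin{equation}\label{eq:known}
\|f\|_{\Hp}\eqsim\|q(D)f\|_{L^{p}(\Rn)}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{\HT^{p}(\Rn)}^{p}\ud\w\Big)^{1/p}.
\end{equation}
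This is \cite[Theorem 1.1]{Roz} for $p>1$. It is due to Fan, Liu, Rozendaal and Song \cite{FLRS} for $p=1$, and it is proved in \cite[Section 3]{LRS} for $p<1$. We use \eqref{eq:known} as an input.

The main theorem of \cite{FLRS} describes $\Ho$ by a vertical square function, by $\sup_{\sigma}|Uf_{\sigma}|$, and by $\Ga f$ for $\alpha>2$. Theorem \ref{thm:main} improves the maximal function characterization in both directions. The supremum can be dropped from the sufficient condition, and in the necessary condition it can be taken over a full approach region in $\Sp$. The theorem also shows that $\alpha>2$ is optimal. The threshold $\max(1,2/p)$ is familiar from the classical $g^{*}_{\lambda}$ function, and for $p\geq1$ its sufficiency also follows from the change of aperture in \cite[Lemma 2.2]{Roz}.

For $p=2$, Theorem \ref{thm:hol} is a Paley--Wiener theorem. It is the flat case of a theorem of Boutet de Monvel \cite{BdM} on Grauert tubes (see also \cite{Zel}), and this is where the form of $P$ comes from. We are not aware of an earlier version for $p\neq2$.

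Several of our tools are adapted from the literature. Lemma \ref{lem:cone} is a form of the classical fact that the $L^{p}$ and $H^{p}$ norms are equivalent for functions with spectrum in a proper cone \cite[Chapter III]{SW}, \cite{Car}. The kernel estimate in Lemma \ref{lem:kernel} is an off-singularity bound in the sense of \cite{HPR}. The first part of Lemma \ref{lem:J} is a variant of the Peetre maximal function argument of \cite{Ryc,TUll}, which was brought to this setting in \cite{FLRS}. The passage from $\BMO$ to Carleson measures follows \cite{FS}. The lacunary examples in Theorem \ref{thm:neg} have relatives in the theory of $\mathrm{BMOA}$ on the complex ball \cite{AR,DUll}.

\subsection{Organization of this article}
Section \ref{sec:prelim} contains background and introduces a class of parabolic symbols. The case $p<\infty$ of Theorem \ref{thm:main} is proved in Sections \ref{sec:Lp}, \ref{sec:max} and \ref{sec:G}. Section \ref{sec:BMO} treats $p=\infty$, including Theorem \ref{thm:neg}. We prove Theorem \ref{thm:hol} in Section \ref{sec:hol}, and we give two applications in Section \ref{sec:app}.

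\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\lb\xi\rb=(1+|\xi|^{2})^{1/2}$, $\hat{\xi}=\xi/|\xi|$ and $\Z_{+}=\{0,1,\ldots\}$. The measure on $S^{n-1}$ has total mass one. The spectrum of a distribution is the support of its Fourier transform. The class $S^{0}$ consists of the smooth $m$ with $|\partial^{\gamma}m(\xi)|\lesssim\lb\xi\rb^{-|\gamma|}$ for all $\gamma$. A smooth function is \emph{slowly increasing} if each of its derivatives grows at most polynomially. An example is $\phi(D)f$, for $\phi\in\Sw$ and $f\in\Sw'$.

Fix a radial $\chi_{0}\in C^{\infty}_{c}(\Rn)$ which equals $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Put $\chi_{k}(\xi):=\chi_{0}(2^{-k}\xi)-\chi_{0}(2^{1-k}\xi)$ for $k\geq1$, and $\Delta_{k}:=\chi_{k}(D)$. On functions of $(x,\w)$ these operators act in $x$. Let $\mathcal{A}_{k}:=\{\xi\mid 2^{k-3}\leq\lb\xi\rb\leq2^{k+3}\}$.

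We use the following standard facts for $0<p<\infty$; see \cite{Gol} and \cite[Chapter 2]{Tri}. If $\phi\in\Sw$ and $\phi(0)\neq0$, then
\begin{equation}\label{eq:hp}
\|g\|_{\HT^{p}}\eqsim\Big\|\sup_{0<t<1}|\phi(tD)g|\Big\|_{L^{p}}\eqsim\Big\|\Big(\sum_{k\geq0}|\Delta_{k}g|^{2}\Big)^{1/2}\Big\|_{L^{p}}\qquad(g\in\Sw').
\end{equation}
If $g$ has spectrum in $\{|\xi|\geq1/8\}$, then the supremum may be taken over all $t>0$. One has $\|g\|_{L^{p}}\lesssim\|g\|_{\HT^{p}}$ if $p\geq1$ or if $g$ is slowly increasing. Symbols in $S^{0}$ are bounded Fourier multipliers on $\HT^{p}$. Finally, functions with sufficiently many bounded derivatives are pointwise multipliers, so there is an $M=M(n,p)\geq0$ with
\begin{equation}\label{eq:mod}
\|e^{i\eta\cdot x}g\|_{\HT^{p}}\lesssim\lb\eta\rb^{M}\|g\|_{\HT^{p}}\qquad(\eta\in\Rn).
\end{equation}

\subsection{A metric on the cosphere bundle}
A tangent vector $(v,v')$ to $\Sp$ at $(x,\w)$ is \emph{horizontal} if $v\perp\w$. The distance $d(z,z')$ is the infimum of the lengths, in the product metric, of the horizontal curves from $z$ to $z'$. By \cite[Lemmas 2.1 and 2.3]{HPR},
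\begin{equation}\label{eq:metric}
d(z,z')^{2}\eqsim|\w\cdot(x-y)|+|x-y|^{2}+|\w-\nu|^{2},\qquad|B_{t}(z)|\eqsim\min(t^{2n},t^{n}).
\end{equation}
In particular the measure is doubling. So the Hardy--Littlewood maximal operator $\mathcal{M}$ is bounded on $L^{s}(\Sp;\ell^{t})$ for $1<s,t<\infty$ (see \cite{GLY}). Moreover, if $G_{B}$ is the mean of $G$ over a ball $B$, then the John--Nirenberg inequality (see \cite{CW}) gives
\begin{equation}\label{eq:JN}
\Big(\fint_{\lambda B}|G-G_{B}|^{2}\Big)^{1/2}\lesssim\log(2\lambda)\|G\|_{\BMO(\Sp)}\qquad(\lambda\geq1).
\end{equation}
For $k\in\Z_{+}$, write $B^{k}(z):=B_{2^{-k/2}}(z)$ and $d_{k}:=1+2^{k/2}d$. For $N>2n$ one has
\begin{equation}\label{eq:avg}
2^{kn}\int_{\Sp}d_{k}(z,z')^{-N}|G(z')|\ud z'\lesssim\min\Big(\mathcal{M}G(z),\ \sup_{z''}\fint_{B^{k}(z'')}|G|\Big).
\end{equation}
The first bound follows by splitting into annuli. The second follows from Fubini's theorem and the first bound for $G=1$, since $d_{k}(z,\cdot)$ varies by a bounded factor on each $B^{k}(z'')$.

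\subsection{Wave packets}
Let $\ph,\Psi\in C^{\infty}_{c}(\Rn)$ be radial and nonnegative. We assume that $\ph=1$ near zero, that $\ph(\xi)=0$ for $|\xi|>1$, that $\Psi(\xi)=0$ for $|\xi|\notin[\frac12,2]$, and that $\int_{0}^{\infty}\Psi(\sigma\xi)^{2}\ds=1$ for $\xi\neq0$. Set
\[
\psi_{\w,\sigma}(\xi):=c_{\sigma}\Psi(\sigma\xi)\ph\Big(\frac{\hat{\xi}-\w}{\sqrt{\sigma}}\Big),\qquad\ph_{\w}:=\int_{0}^{4}\psi_{\w,\sigma}\ds,\qquad\theta_{\w,\sigma}:=\Psi(\sigma\cdot)\ph_{\w}.
\]
Here $c_{\sigma}>0$ is chosen so that $\int_{S^{n-1}}\psi_{\w,\sigma}(\xi)^{2}\ud\w=\Psi(\sigma\xi)^{2}$. Then $c_{\sigma}\eqsim\sigma^{-(n-1)/4}$ for $\sigma\leq4$. On the support of $\ph_{\w}$ one has
\begin{equation}\label{eq:supp}
|\xi|\geq\tfrac18,\qquad|\hat{\xi}-\w|\leq2|\xi|^{-1/2},\qquad\text{and hence}\quad|\xi|-\w\cdot\xi\leq2.
\end{equation}
Also, for a small $c>0$,
\begin{equation}\label{eq:lower}
\ph_{\w}(\xi)\gtrsim|\xi|^{\frac{n-1}{4}}\quad\text{if }|\xi|\geq1\text{ and }|\hat{\xi}-\w|\leq c|\xi|^{-1/2}.
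\end{equation}

We will need symbols that merely decay away from a paraboloid. Let
\[
w_{\w}(\xi):=1+\lb\xi\rb-\w\cdot\xi\eqsim1+|\xi||\hat{\xi}-\w|^{2}.
\]
By direct calculation,
\begin{equation}\label{eq:w}
\Big|\frac{\xi}{\lb\xi\rb}-\w\Big|^{2}\leq\frac{2w_{\w}(\xi)}{\lb\xi\rb},\qquad\int_{S^{n-1}}w_{\w}(\xi)^{-n}\ud\w\lesssim\lb\xi\rb^{-\frac{n-1}{2}}.
\end{equation}

\begin{definition}
Let $\Sigma_{\w}$ consist of the $b\in C^{\infty}(\Rn)$ such that, for all $\beta,\gamma,N$,
\[
|(\w\cdot\nabla)^{\beta}\partial^{\gamma}b(\xi)|\leq C_{\beta,\gamma,N}\lb\xi\rb^{\frac{n-1}{4}-\frac{|\gamma|}{2}-\beta}w_{\w}(\xi)^{-N}.
\]
A \emph{localizer} is a family $a=(a_{\w})_{\w\in S^{n-1}}$ with $a_{\w}\in\Sigma_{\w}$ and $a_{O\w}(O\xi)=a_{\w}(\xi)$ for all orthogonal maps $O$. It is \emph{elliptic} if $A(\xi):=\int_{S^{n-1}}|a_{\w}(\xi)|^{2}\ud\w\gtrsim1$ on $\Rn$. We write $U_{a}f(x,\w):=a_{\w}(D)f(x)$.
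\end{definition}

Our estimates depend on such symbols only through finitely many of the constants $C_{\beta,\gamma,N}$ and the lower bound for $A$. By \cite[Lemma 3.2 and Remark 3.3]{Roz}, the families $(\ph_{\w})$, $(\psi_{\w,\sigma})$ and $(\theta_{\w,\sigma})$ are localizers, uniformly in $0<\sigma<1$. The constant family $q$ is also a localizer, and $(q+\ph_{\w})$ is elliptic by \eqref{eq:lower}. Multiplication by an element of $S^{0}$ preserves $\Sigma_{\w}$.

\begin{lemma}\label{lem:kernel}
\leavevmode
\begin{enumerate}
\item\label{it:k1} Let $b\in\Sigma_{\w}$ be supported in $\mathcal{A}_{k}$, and let $c\in\Sigma_{\nu}$. Then, for all $N$,
\[
|\F^{-1}(bc)(x-y)|\lesssim2^{kn}d_{k}((x,\w),(y,\nu))^{-N}.
\]
\item\label{it:k2} Let $a$ be a localizer, and let $m\in S^{0}$ be radial with $A\gtrsim1$ on $\supp m$. Then $(m\overline{a_{\w}}/A)$ is a localizer.
\end{enumerate}
\end{lemma}

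\begin{proof}
By \eqref{eq:w}, $1+\lb\xi\rb|\w-\nu|^{2}\lesssim w_{\w}w_{\nu}$. Writing $\w\cdot\nabla=\nu\cdot\nabla+(\w-\nu)\cdot\nabla$, we get
\begin{equation}\label{eq:turn}
|(\w\cdot\nabla)^{\beta}\partial^{\gamma}c|\lesssim\lb\xi\rb^{\frac{n-1}{4}-\frac{|\gamma|}{2}-\beta}w_{\w}^{\beta/2}w_{\nu}^{-N}\qquad(c\in\Sigma_{\nu})
\end{equation}
for all $N$. Hence
\[
|(\w\cdot\nabla)^{\beta}\partial^{\gamma}(bc)|\lesssim2^{k(\frac{n-1}{2}-\frac{|\gamma|}{2}-\beta)}(1+2^{k}|\w-\nu|^{2})^{-N}w_{\w}^{-n}.
\]
By \eqref{eq:w} and polar coordinates, $\int_{\mathcal{A}_{k}}w_{\w}^{-n}\ud\xi\lesssim2^{k(n+1)/2}$. Integration by parts now yields
\[
|\F^{-1}(bc)(x)|\lesssim2^{kn}(1+2^{k}|\w-\nu|^{2})^{-N}(1+2^{k}|x|^{2}+2^{k}|\w\cdot x|)^{-N},
\]
and \eqref{it:k1} follows from \eqref{eq:metric}.

For \eqref{it:k2}, apply \eqref{eq:turn} to $a_{\nu}$ and $\overline{a_{\nu}}$, and integrate in $\nu$ using \eqref{eq:w}. This gives $|(\w\cdot\nabla)^{\beta}\partial^{\gamma}A|\lesssim\lb\xi\rb^{-|\gamma|/2-\beta}w_{\w}^{\beta/2}$. By the chain rule, $1/A$ satisfies the same bounds on $\supp m$. The decay of $a_{\w}$ absorbs the powers of $w_{\w}$. Since $A$ is radial, the claim follows.
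\end{proof}

For elliptic $a$ we put $\tilde{a}_{\w}:=\overline{a_{\w}}/A$. This is a localizer, and $\int_{S^{n-1}}\tilde{a}_{\w}a_{\w}\ud\w=1$.

\section{The $L^{p}$ characterization}\label{sec:Lp}

\subsection{Preliminary results}
The first lemma is the reason that no maximal function is needed.

\begin{lemma}\label{lem:cone}
Let $0<p<\infty$, $R\geq1$ and $\w\in S^{n-1}$. If $g$ is slowly increasing with spectrum in $\{|\xi|-\w\cdot\xi\leq R\}$, then $\|g\|_{\HT^{p}}\lesssim R^{M}\|g\|_{L^{p}}$, with $M$ as in \eqref{eq:mod}.
\end{lemma}

\begin{proof}
We may assume that $\w=e_{1}$. Let $v_{1}:=e_{1}$ and $v_{j}:=e_{1}+e_{j}$ for $2\leq j\leq n$. The function $h:=e^{iRx_{1}}g$ has spectrum in the cone $\Gamma:=\{\xi\mid v_{j}\cdot\xi\geq0\text{ for all }j\}$. By \eqref{eq:mod}, it is enough to show that $\|h\|_{\HT^{p}}\lesssim\|h\|_{L^{p}}$.

Suppose first that $h\in\Sw$. Fourier inversion defines $h(x+\sum_{j}\zeta_{j}v_{j})$ for $\operatorname{Im}\zeta_{j}\geq0$. In each $\zeta_{j}$ this function is bounded and continuous on the closed upper half-plane, and holomorphic in its interior. So $|h|^{p/2}$ is subharmonic in $\zeta_{j}$, and it is dominated by the Poisson integral of its boundary values. We use this in each variable in turn. With $v:=\sum_{j}v_{j}$, we obtain
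\[
\sup_{t>0}|h(x+itv)|^{p/2}\leq M_{1}\cdots M_{n}(|h|^{p/2})(x),
\]
where $M_{j}$ is the one-dimensional maximal operator in the direction $v_{j}$. Choose $\phi_{0}\in\Sw(\R)$ with $\phi_{0}(s)=e^{-s}$ for $s\geq0$, and let $\phi(\xi):=\prod_{j}\phi_{0}(v_{j}\cdot\xi)$. Then $\phi\in\Sw(\Rn)$, $\phi(0)=1$, and $h(x+itv)=\phi(tD)h(x)$. The claim follows from \eqref{eq:hp} and the $L^{2}$ boundedness of the $M_{j}$.

In general, take $\eta\in\Sw$ with $\eta(0)=1$ and compact spectrum in $\Gamma$. Then $\eta(\varepsilon\cdot)h$ is a Schwartz function with spectrum in $\Gamma$. It is bounded by a fixed multiple of $|h|$, and it tends to $h$ in $\Sw'$ as $\varepsilon\to0$. Now use \eqref{eq:hp} and Fatou's lemma.
\end{proof}

In particular, $\|q(D)f\|_{\HT^{p}}\eqsim\|q(D)f\|_{L^{p}}$.

For use in later sections, we next show that every elliptic localizer describes $\Hp$. Let $\Omega:=\Z_{+}\times\Sp$, with the measure $\mu$ that equals $2^{kn}\ud z$ on $\{k\}\times\Sp$. For a measurable $F$ on $\Omega$, write $F_{k}:=F(k,\cdot)$ and
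\[
[F]_{p}:=\Big\|\Big(\sum_{k}|F_{k}|^{2}\Big)^{1/2}\Big\|_{L^{p}(\Sp)}\quad(p<\infty),\qquad[F]_{\infty}:=\sup_{l,z}\Big(\fint_{B^{l}(z)}\sum_{k\geq l}|F_{k}|^{2}\Big)^{1/2}.
\]
For a localizer $a$, let $[f]_{a,p}:=[(\Delta_{k}U_{a}f)_{k}]_{p}$. We write $[f]_{\ph,p}$ when $a=(\ph_{\w})$. By \eqref{eq:hp},
\begin{equation}\label{eq:slices}
[f]_{a,p}^{p}\eqsim\int_{S^{n-1}}\|a_{\w}(D)f\|_{\HT^{p}}^{p}\ud\w\qquad(p<\infty).
\end{equation}
If $f^{(i)}\to f$ in $\Sw'$, then $\Delta_{k}U_{a}f^{(i)}\to\Delta_{k}U_{a}f$ pointwise. Hence
\begin{equation}\label{eq:Fatou}
[f]_{a,p}\leq\liminf_{i}\,[f^{(i)}]_{a,p}\qquad(0<p\leq\infty).
\end{equation}
Define a symmetric weight on $\Omega\times\Omega$ by
\[
\Lambda((k,z),(j,z')):=2^{|j-k|}d_{\min(j,k)}(z,z').
\]
It satisfies
\begin{equation}\label{eq:Lambda}
\Lambda(u,u')\leq\Lambda(u,v)\Lambda(v,u'),\qquad\int_{\Omega}\Lambda(u,v)^{-N}\ud\mu(v)\lesssim1\quad(N>2n).
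\end{equation}
Indeed, let $k,j,l$ be the first coordinates of $u,v,u'$, and let $m:=\min(k,l)$. For $j\geq m$ the first bound follows from the triangle inequality. For $j<m$ one also uses $d_{m}\leq2^{(m-j)/2}d_{j}$ and $|k-j|+|j-l|=|k-l|+2(m-j)$. The second bound follows from \eqref{eq:avg}. Finally, set
\[
J_{N}F(u):=\Big(\int_{\Omega}\Lambda(u,v)^{-2N}|F(v)|^{2}\ud\mu(v)\Big)^{1/2}.
\]
Then $J_{N}F(v)\leq\Lambda(u,v)^{N}J_{N}F(u)$, by \eqref{eq:Lambda}.

\begin{lemma}\label{lem:dom}
Let $a$ be elliptic, $f\in\Sw'$ and $F:=(\Delta_{k}U_{a}f)_{k}$. If $b\in\Sigma_{\w}$ is supported in $\mathcal{A}_{k}$, then $|b(D)f(x)|\lesssim J_{N}F(k,x,\w)$ for every $N>0$.
\end{lemma}

\begin{proof}
We have $b=\sum_{|j-k|\leq5}\int_{S^{n-1}}(b\tilde{a}_{\nu})\chi_{j}a_{\nu}\ud\nu$. So Lemma \ref{lem:kernel} gives
\[
|b(D)f(x)|\lesssim\int_{\Omega}\Lambda((k,x,\w),v)^{-N-2n}|F(v)|\ud\mu(v).
\]
Now apply the Cauchy--Schwarz inequality and \eqref{eq:Lambda}.
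\end{proof}

\begin{lemma}\label{lem:J}
\leavevmode
\begin{enumerate}
\item\label{it:J1} Let $0<p<\infty$ and $N>2n/\min(p,2)$. If $F$ is as in Lemma \ref{lem:dom}, then $[J_{N}F]_{p}\lesssim[F]_{p}$.
\item\label{it:J2} Let $N>2n$. Then $\sup_{\Omega}J_{N}F+[J_{N}F]_{\infty}\lesssim[F]_{\infty}$ for every measurable $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:J1}: Fix $r$ with $2n/N<r<\min(p,2)$, and let
\[
I_{N}(u):=\int_{\Omega}\Lambda(u,v)^{-Nr}|F(v)|^{r}\ud\mu(v),\qquad F^{*}_{N}(u):=\sup_{v}\Lambda(u,v)^{-N}|F(v)|.
\]
Clearly $(J_{N}F)^{2}\leq(F^{*}_{N})^{2-r}I_{N}$. Lemma \ref{lem:dom} gives $|F|\lesssim J_{N}F$, and therefore $F^{*}_{N}\lesssim J_{N}F$. It follows that
\begin{equation}\label{eq:self}
J_{N}F(u)^{r}\lesssim I_{N}(u)
\end{equation}
whenever $J_{N}F(u)<\infty$, with a constant independent of $f$. The same is true for each larger value of $N$.

We now remove the finiteness assumption. Since $f$ is tempered, $|F(j,y,\nu)|$ grows at most polynomially in $2^{j}\lb y\rb$. So $J_{N'}F$ is finite everywhere for some $N'\geq N$ that depends on $f$. Using \eqref{eq:self} for $N'$, and then \eqref{eq:Lambda}, we get
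\[
|F(v)|^{r}\leq C_{f}I_{N'}(v)\leq C_{f}I_{N}(v)\leq C_{f}\Lambda(u,v)^{Nr}I_{N}(u).
\]
If $I_{N}(u)$ is finite, then so is $F^{*}_{N}(u)$, and hence so is $J_{N}F(u)$. Thus \eqref{eq:self} holds for all $u$, with the original constant.

Since $Nr>2n$, we deduce from \eqref{eq:self} and \eqref{eq:avg} that
\[
J_{N}F(k,z)^{r}\lesssim\sum_{j}2^{-|j-k|}\mathcal{M}(|F_{j}|^{r})(z).
\]
To conclude, use Young's inequality in $\ell^{2/r}$ and the boundedness of $\mathcal{M}$ on $L^{p/r}(\Sp;\ell^{2/r})$.

\eqref{it:J2}: Let $[F]_{\infty}=1$. With $m:=\min(j,k)$, we have
\[
J_{N}F(k,z)^{2}\leq\sum_{j}2^{-|j-k|}Q_{j,k}(z),\qquad Q_{j,k}(z):=2^{mn}\int d_{m}(z,z')^{-2N}|F_{j}(z')|^{2}\ud z'.
\]
By \eqref{eq:avg}, $Q_{j,k}\lesssim1$. This bounds $\sup J_{N}F$. Now fix $B=B^{l}(z_{0})$ and sum over $k\geq l$. The terms with $j<l$ contribute $O(1)$. If $j\geq l$ and $z\in B$, then $d_{l}(z_{0},z')\leq2d_{m}(z,z')$, so that
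\[
\fint_{B}Q_{j,k}\lesssim2^{ln}\int d_{l}(z_{0},z')^{-N}|F_{j}(z')|^{2}\ud z'.
\]
Multiply by $2^{-|j-k|}$, sum over $j,k\geq l$, and apply \eqref{eq:avg} to $\sum_{j\geq l}|F_{j}|^{2}$.
\end{proof}

\begin{proposition}\label{prop:change}
Let $0<p\leq\infty$. Then $[f]_{b,p}\lesssim\|f\|_{\Hp}$ for every localizer $b$, and $[f]_{a,p}\eqsim\|f\|_{\Hp}$ for every elliptic localizer $a$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:dom} and \ref{lem:J} give $[f]_{b,p}\lesssim[f]_{a,p}$. So we only have to prove the second statement for $a=(q+\ph_{\w})$. In this case $[f]_{a,p}\eqsim[f]_{q,p}+[f]_{\ph,p}$. For $p<\infty$, the claim now follows from \eqref{eq:slices} and \eqref{eq:known}.

For $p=\infty$, let $F:=(\Delta_{k}U_{a}f)_{k}$ and
\[
H(k,x,\w):=\Big(\int_{2^{-k-1}}^{2^{-k}}|\psi_{\w,\sigma}(D)f(x)|^{2}\ds\Big)^{1/2}+\mathbf{1}_{\{k=0\}}|q(D)f(x)|.
\]
Then $\|f\|_{\Hi}\eqsim[H]_{\infty}+\|q(D)f\|_{L^{\infty}}$, and $H\lesssim J_{N}F$ by Lemma \ref{lem:dom}. For the converse, let $\rho:=1-\int_{0}^{1}\Psi(\sigma\cdot)^{2}\ds$. This function is smooth and supported in $\{|\xi|\leq2\}$, so
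\[
1=\rho q+\int_{0}^{1}\int_{S^{n-1}}\psi_{\nu,\sigma}^{2}\ud\nu\ds.
\]
Multiply this identity by $\chi_{k}a_{\w}$. The first term then vanishes unless $k\leq2$, and in the second only $\sigma\eqsim2^{-k}$ contributes. Lemma \ref{lem:kernel}, with $c=\rho$ and $c=\psi_{\nu,\sigma}$, and the Cauchy--Schwarz inequality give $|F|\lesssim J_{N}H$. Lemma \ref{lem:J}\eqref{it:J2} completes the proof.
\end{proof}

\subsection{The main embedding}

\begin{theorem}\label{thm:Lp}
For $0<p<\infty$ one has
\[
\|f\|_{\Hp}\eqsim\|q(D)f\|_{L^{p}}+\liminf_{\sigma\to0}\|Uf_{\sigma}\|_{L^{p}(\Sp)}.
\]
For $1\leq p<\infty$, the last term may be replaced by $\|Uf\|_{L^{p}(\Sp)}$.
\end{theorem}

\begin{proof}
By \eqref{eq:supp}, Lemma \ref{lem:cone} applies to each $\ph_{\w}(D)f_{\sigma}$ with $R=2$. Together with \eqref{eq:Fatou} and \eqref{eq:slices}, this gives
\[
[f]_{\ph,p}\leq\liminf_{\sigma\to0}\,[f_{\sigma}]_{\ph,p}\lesssim\liminf_{\sigma\to0}\|Uf_{\sigma}\|_{L^{p}}\leq\Big\|\sup_{\sigma>0}|Uf_{\sigma}|\Big\|_{L^{p}}\lesssim[f]_{\ph,p}.
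\]
The first statement follows from \eqref{eq:known}.

Let $p\geq1$. Young's inequality gives $\|Uf_{\sigma}\|_{L^{p}}\lesssim\|Uf\|_{L^{p}}$. Conversely, if $f\in\Hp$, then $\ph_{\w}(D)f\in\HT^{p}\subseteq L^{p}$ for almost all $\w$. So $Uf$ is represented by the almost everywhere limit of $Uf_{1/i}$ as $i\to\infty$, and $\|Uf\|_{L^{p}}\lesssim[f]_{\ph,p}$.
\end{proof}

\section{Maximal function characterization}\label{sec:max}

In this section and the next two, $F:=(\Delta_{k}U_{a}f)_{k}$ for $a=(q+\ph_{\w})$. We need a Lipschitz estimate with respect to $d$.

\begin{lemma}\label{lem:Lip}
Let $b$ be a localizer, let $m\in S^{0}$ be supported in $\mathcal{A}_{k}$, and put $G:=U_{b}m(D)f$. Then, for all $N>0$,
\[
|G(z)-G(z')|\lesssim2^{k/2}d(z,z')\,d_{k}(z,z')^{N}J_{N}F(k,z).
\]
\end{lemma}

\begin{proof}
Let $v\perp\w$ be a unit vector. The derivatives of $G$ at $(x,\w)$ along $(v,0)$ and $(0,v)$ have the form $(mc)(D)f(x)$, where respectively
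\[
c=i(v\cdot\xi)b_{\w}\qquad\text{and}\qquad c=(v\cdot\xi)\,\w\cdot\nabla b_{\w}-(\w\cdot\xi)\,v\cdot\nabla b_{\w}.
\]
The second formula comes from differentiating $b_{O\w}(\xi)=b_{\w}(O^{-1}\xi)$ along the rotations in the plane spanned by $\w$ and $v$. By \eqref{eq:w} we have $|v\cdot\xi|\leq(2\lb\xi\rb w_{\w})^{1/2}$, and also $\w\cdot\nabla(v\cdot\xi)=0$. So in both cases $2^{-k/2}mc\in\Sigma_{\w}$, with uniform bounds.

By Lemma \ref{lem:dom}, the horizontal gradient of $G$ is therefore $O(2^{k/2}J_{N}F(k,\cdot))$. Integrate it along a horizontal curve from $z$ to $z'$ of length at most $2d(z,z')$. On this curve, $J_{N}F(k,\cdot)\lesssim d_{k}(z,z')^{N}J_{N}F(k,z)$.
\end{proof}

\begin{theorem}
For $0<p<\infty$ one has $\|f\|_{\Hp}\eqsim\|q(D)f\|_{L^{p}}+\|\mathcal{N}f\|_{L^{p}(\Sp)}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:Lp}, only the upper bound for $\mathcal{N}f$ needs proof. Fix $N>2n/\min(p,2)$, and let $m_{k,\sigma}(\xi):=\Phi(\sigma\xi)\chi_{k}(\xi)(1-\chi_{0}(16\xi))$. By \eqref{eq:supp}, $Uf_{\sigma}=\sum_{k}Um_{k,\sigma}(D)f$. On the support of $m_{k,\sigma}$ we have $|\xi|\eqsim2^{k}$, so the symbols $(1+2^{k}\sigma)^{N+1}m_{k,\sigma}$ are bounded in $S^{0}$. For $d(z,z')<\sqrt{\sigma}$, Lemma \ref{lem:Lip} gives
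\[
|Uf_{\sigma}(z')-Uf_{\sigma}(z)|\lesssim\sum_{k}\frac{(2^{k}\sigma)^{1/2}}{1+2^{k}\sigma}J_{N}F(k,z)\lesssim\sup_{k}J_{N}F(k,z).
\]
Hence $\|\mathcal{N}f\|_{L^{p}}\lesssim\|\sup_{\sigma}|Uf_{\sigma}|\|_{L^{p}}+[J_{N}F]_{p}\lesssim\|f\|_{\Hp}$, by \eqref{eq:hp}, Lemma \ref{lem:J} and Proposition \ref{prop:change}.
\end{proof}

\section{$\Ga$ characterization}\label{sec:G}

The following plane waves are used here and in the next section. For $k\geq2$, let $\Theta_{k}$ be a maximal $5\cdot2^{-k}$-separated subset of $S^{n-1}$, so that $\#\Theta_{k}\eqsim2^{k(n-1)}$. For $\nu\in\Theta_{k}$, put
\begin{equation}\label{eq:plane}
e_{k,\nu}(x):=2^{-k(n-1)/2}e^{i4^{k}\nu\cdot x}.
\end{equation}

\begin{theorem}
Let $0<p<\infty$ and $\alpha>0$. Then $\|f\|_{\Hp}\lesssim\|q(D)f\|_{L^{p}}+\|\Ga f\|_{L^{p}}$. The inequality $\|\Ga f\|_{L^{p}}\lesssim\|f\|_{\Hp}$ holds if and only if $\alpha>\max(1,2/p)$.
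\end{theorem}

\begin{proof}
\emph{The first inequality.} By \eqref{eq:lower} and Lemma \ref{lem:kernel}, the symbols $\tilde{\ph}_{\nu}:=(1-q)\ph_{\nu}/\int\ph_{\w}^{2}\ud\w$ form a localizer. Moreover,
\[
1-q=\int_{0}^{1}\int_{S^{n-1}}\Psi(\sigma\cdot)\tilde{\ph}_{\nu}\,\theta_{\nu,\sigma}\ud\nu\ds.
\]
Multiply by $\chi_{k}\ph_{\w}$, so that only $\sigma\eqsim2^{-k}$ contributes. Lemma \ref{lem:kernel} and the Cauchy--Schwarz inequality then give $\sum_{k}|\Delta_{k}U(1-q)(D)f|^{2}\lesssim(\Ga f)^{2}$. On $\supp q$, the $\ph_{\w}$ agree with a bounded family in $S^{0}$, so $[q(D)f]_{\ph,p}\lesssim\|q(D)f\|_{\HT^{p}}\lesssim\|q(D)f\|_{L^{p}}$. Now use \eqref{eq:known}.

\emph{Sufficiency.} Let $N:=n\alpha>2n/\min(p,2)$. By Lemma \ref{lem:dom} and both parts of \eqref{eq:Lambda},
\[
\Ga f(z)^{2}\lesssim\sum_{k}2^{kn}\int d_{k}(z,z')^{-2N}J_{N+2n}F(k,z')^{2}\ud z'\lesssim\sum_{k}J_{N}F(k,z)^{2}.
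\]
Apply Lemma \ref{lem:J} and Proposition \ref{prop:change}.

\emph{Necessity.} As $\Ga f$ decreases in $\alpha$, we may take $\alpha=\max(1,2/p)$. Let $k$ be large, $\tau:=4^{-k}$ and $z_{0}:=(0,e_{1})$. For $f\in\Sw$ with spectrum in $\{\frac12\leq\tau|\xi|\leq2\}$, put $E(z):=\int_{0}^{1}|\theta_{\w,\sigma}(D)f(x)|^{2}\ds$. Then $\int E\eqsim\|f\|_{L^{2}}^{2}$ by Plancherel's theorem, and
\begin{equation}\label{eq:GE}
\Ga f(z)^{2}\eqsim\tau^{-n}\int d_{2k}(z,z')^{-2n\alpha}E(z')\ud z'.
\end{equation}
Also, $q(D)f=0$, and $\Delta_{j}f\neq0$ for only $O(1)$ values of $j$. By \eqref{eq:metric} and the layer cake formula,
\begin{equation}\label{eq:log}
\int_{B_{1}(z')}d_{2k}(z,z')^{-2n}\ud z\gtrsim\tau^{n}\int_{\sqrt{\tau}}^{1}\frac{\mathrm{d}t}{t}\eqsim k\tau^{n}.
\end{equation}

For $p\leq2$, take $f:=\tau^{n}\F^{-1}\psi_{e_{1},\tau}$, so that $\|f\|_{L^{2}}^{2}\eqsim\tau^{n}$. By Lemma \ref{lem:kernel}, both $E$ and $\Delta_{j}Uf$ are $O(d_{2k}(\cdot,z_{0})^{-L})$ for every $L$. It follows that $\|f\|_{\Hp}^{p}\lesssim\tau^{n}$, and that $\int_{B_{C\sqrt{\tau}}(z_{0})}E\gtrsim\tau^{n}$ for a large fixed $C$. Now \eqref{eq:GE} gives $\Ga f\gtrsim d_{2k}(\cdot,z_{0})^{-2n/p}$. So $\|\Ga f\|_{L^{p}}^{p}\gtrsim k\tau^{n}$, by \eqref{eq:log}.

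For $p>2$, take $f:=\eta\sum_{\nu\in\Theta_{k}}e_{k,\nu}$, where $0\neq\eta\in\Sw$ has spectrum in the unit ball. The summands have disjoint spectra, so $\|f\|_{L^{2}}\eqsim1$. The support of each $\ph_{\w}$ meets $O(1)$ of these spectra, and there all derivatives of $\theta_{\w,\sigma}$ and $\chi_{j}\ph_{\w}$ are $O(2^{k(n-1)/2})$. Hence $E$ and $\Delta_{j}Uf$ are $O(\lb x\rb^{-L})$ for every $L$. It follows that $\|f\|_{\Hp}\lesssim1$, and that $\int_{B_{C}(z_{0})}E\gtrsim1$ for a large fixed $C$. By H\"older's inequality, \eqref{eq:GE} and \eqref{eq:log},
\[
\|\mathcal{G}^{*}_{1}f\|_{L^{p}}^{2}\gtrsim\int_{B_{C+1}(z_{0})}(\mathcal{G}^{*}_{1}f)^{2}\gtrsim k.
\]
In both cases the inequality fails as $k\to\infty$.
\end{proof}

\section{BMO characterization}\label{sec:BMO}

\subsection{Mean oscillation on the cosphere bundle}
By \eqref{eq:JN}, each $G\in\BMO(\Sp)$ lies in $L^{2}(\lb x\rb^{-n-1}\ud z)$. So $G(\cdot,\w)$ is tempered for almost all $\w$, and $\Delta_{k}G$ is well defined.

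\begin{proposition}\label{prop:bmo}
\leavevmode
\begin{enumerate}
\item\label{it:b1} For every localizer $b$ one has $\|U_{b}f\|_{\bmo(\Sp)}\lesssim\|f\|_{\Hi}$.
\item\label{it:b2} One has $[(\mathbf{1}_{\{k\geq1\}}\Delta_{k}G)_{k}]_{\infty}\lesssim\|G\|_{\BMO(\Sp)}$ and $[(\Delta_{k}G)_{k}]_{\infty}\lesssim\|G\|_{\bmo(\Sp)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $B=B^{l}(z_{0})$, with $z_{0}=(x_{0},\w_{0})$ and $l\in\Z_{+}$.

\eqref{it:b1}: Let $\|f\|_{\Hi}=1$ and $G_{k}:=\Delta_{k}U_{b}f$. By Proposition \ref{prop:change} and Lemmas \ref{lem:dom}, \ref{lem:J} and \ref{lem:Lip},
\begin{equation}\label{eq:Gk}
[(G_{k})_{k}]_{\infty}\lesssim1,\qquad|G_{k}|\lesssim1,\qquad|G_{k}(z)-G_{k}(z_{0})|\lesssim2^{(k-l)/2}\quad(k<l,\ z\in B).
\end{equation}
For the terms with $k\geq l$ we use orthogonality in $x$. Let $Lx:=2^{l/2}x+2^{l}(\w_{0}\cdot x)\w_{0}$. By \eqref{eq:metric}, on $B$ we have $|L(x-x_{0})|\leq C$ and $|\w-\w_{0}|\leq C2^{-l/2}$. For such $\w$ and all $x$, we also have $d_{l}(z_{0},z)\lesssim1+|L(x-x_{0})|$.

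Choose $h_{0}\in\Sw$ with spectrum in $\{|\xi|\leq1/8\}$ and with $|h_{0}|\geq1$ on $\{|x|\leq C\}$. Then $h(x):=h_{0}(L(x-x_{0}))$ has spectrum in $\{|\xi|\leq2^{l-2}\}$. So the spectra of the functions $hG_{k}(\cdot,\w)$, $k\geq l$, have bounded overlap. For a finite set $I\subseteq\{k\geq l\}$, Plancherel's theorem and \eqref{eq:avg} give
\begin{equation}\label{eq:orth}
\begin{aligned}
\fint_{B}\Big|\sum_{k\in I}G_{k}\Big|^{2}&\lesssim2^{ln}\int_{|\w-\w_{0}|\leq C2^{-l/2}}\int_{\Rn}|h|^{2}\sum_{k\in I}|G_{k}|^{2}\ud x\ud\w\\
&\lesssim2^{ln}\int d_{l}(z_{0},z)^{-2n-1}\sum_{k\in I}|G_{k}(z)|^{2}\ud z\lesssim1.
\end{aligned}
\end{equation}
For $l=0$ this shows that $\sum_{k}G_{k}$ converges in $L^{2}$ on each unit ball, with uniformly bounded partial sums. So the series converges in $L^{2}(\lb x\rb^{-n-1}\ud z)$ to a function $G$. By passing to a subsequence, we see that $G(\cdot,\w)=b_{\w}(D)f$ for almost all $\w$.

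By \eqref{eq:Gk} and \eqref{eq:orth}, $\fint_{B}|G-\sum_{k<l}G_{k}(z_{0})|\lesssim1$. This bounds the mean oscillation of $G$ on balls of radius at most one. For $l=0$ it bounds the means of $|G|$ on unit balls, and hence on all larger balls.

\eqref{it:b2}: Let $\|G\|_{\BMO(\Sp)}\leq1$. Write $G-G_{B}=G'+G''$, where $G':=(G-G_{B})\mathbf{1}_{2B}$. By Plancherel's theorem in $x$ and \eqref{eq:JN}, $\sum_{k}\int|\Delta_{k}G'|^{2}\lesssim|B|$.

Next, let $(x,\w)\in B$. By \eqref{eq:metric}, $d((x,\w),(x-y,\w))^{2}\lesssim|y|+|y|^{2}$. So $(x-y,\w)\in2B$ if $2^{l}|y|$ is smaller than a fixed constant. Otherwise $(x-y,\w)\in\lambda B$, where $1\leq\lambda\eqsim2^{l}|y|$. Minkowski's inequality, \eqref{eq:JN} and the bound $|\lambda B|\lesssim\lambda^{2n}|B|$ give
\[
\Big(\fint_{B}|\Delta_{k}G''|^{2}\Big)^{1/2}\lesssim\int_{\Rn}|\F^{-1}\chi_{k}(y)|(2^{l}|y|)^{n+1}\ud y\lesssim2^{(l-k)(n+1)}.
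\]
Hence $\fint_{B}\sum_{k\geq l}|\Delta_{k}(G-G_{B})|^{2}\lesssim1$. For $k\geq1$, $\Delta_{k}$ annihilates constants. The term $k=0$ occurs only if $l=0$, and then $|G_{B}|\leq\|G\|_{\bmo(\Sp)}$.
\end{proof}

The next result completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:BMO}
One has $\|f\|_{\Hi}\eqsim\|q(D)f\|_{L^{\infty}}+\|Uf\|_{\BMO(\Sp)}$. Moreover, $\|f\|_{\Hi}\eqsim\|U_{a}f\|_{\bmo(\Sp)}$ for every elliptic localizer $a$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:change} and \ref{prop:bmo}. For the first statement, use $\|f\|_{\Hi}\lesssim[f]_{q,\infty}+[f]_{\ph,\infty}$, and note that $[f]_{q,\infty}$ and $\Delta_{0}Uf=\Delta_{0}Uq(D)f$ are $O(\|q(D)f\|_{L^{\infty}})$.
\end{proof}

\subsection{Counterexamples}
The examples exploit the following consequence of the definition, which uses $n\geq2$. If $q(D)f=0$ and
\begin{equation}\label{eq:sparse}
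\int_{B_{t}(z_{0})}|\psi_{\w,\sigma}(D)f(x)|^{2}\ud z\lesssim t^{n+1}\sigma^{\frac{n-1}{2}}\qquad(z_{0}\in\Sp,\ 0<\sigma<t^{2}\leq1),
\end{equation}
then $\|f\|_{\Hi}\lesssim1$. Note also that, for each $\sigma$, there is at most one $k$ such that $\Psi(\sigma\xi)\neq0$ for $|\xi|=4^{k}$.

\begin{proof}[Proof of Theorem \ref{thm:neg}]
\eqref{it:n1} and \eqref{it:n2}: The upper bound follows from the estimate $|\Delta_{k}Uf|\lesssim\|f\|_{\Hi}$ in \eqref{eq:Gk}, and from the standard embedding $B^{0}_{\infty,2}(\Rn)\subseteq\bmo(\Rn)$, which gives $\|g\|_{\BMO(\Rn)}^{2}\lesssim\sum_{k}\|\Delta_{k}g\|_{L^{\infty}}^{2}$.

For $2\leq K\leq\infty$, consider the radial distribution
\[
f^{K}(x):=\sum_{k=2}^{K}2^{k(n-1)/2}\int_{S^{n-1}}e^{i4^{k}\nu\cdot x}\ud\nu.
\]
For $K=\infty$ the series converges in $\Sw'$. At most one $k$ contributes to $\psi_{\w,\sigma}(D)f^{K}$. For this $k$ we have $\sigma\eqsim4^{-k}$, and only directions with $|\nu-\w|\leq\sqrt{\sigma}<\frac12$ contribute. We parametrize these by their projections onto $\w^{\perp}$ and apply Plancherel's theorem on $\w^{\perp}$. For every $s\in\R$, this gives
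\[
\int_{\w^{\perp}}|\psi_{\w,\sigma}(D)f^{K}(s\w+x')|^{2}\ud x'\lesssim2^{k(n-1)}4^{-k(n-1)}\int_{S^{n-1}}\psi_{\w,\sigma}(4^{k}\nu)^{2}\ud\nu\lesssim\sigma^{\frac{n-1}{2}}.
\]
On $B_{t}(x_{0},\w_{0})$ we have $|\w-\w_{0}|\lesssim t$ and $|\w\cdot(x-x_{0})|\lesssim t^{2}$. Integration in $s$ and $\w$ therefore yields \eqref{eq:sparse}. So $\|f^{K}\|_{\Hi}\lesssim1$, uniformly in $K\leq\infty$.

Now fix any $\w$, and let $g:=\ph_{\w}(D)f^{K}$. For integers $2\leq k\leq K$,
\[
|\Delta_{2k}g(x)|=2^{k(n-1)/2}\Big|\int_{S^{n-1}}\ph_{\w}(4^{k}\nu)e^{i4^{k}(\nu-\w)\cdot x}\ud\nu\Big|.
\]
If $|x|\leq2^{-k-1}$, then the phase is at most $1$ in absolute value, by \eqref{eq:supp}. Since $\ph_{\w}\geq0$, it follows from \eqref{eq:lower} that $|\Delta_{2k}g(x)|\gtrsim1$. Let $m$ be an integer with $2\leq m\leq K$. The Carleson measure estimate for $\BMO(\Rn)$ from \cite{FS} gives
\[
\|g\|_{\BMO(\Rn)}^{2}\gtrsim\fint_{|x|\leq2^{-m-1}}\sum_{j\geq m+1}|\Delta_{j}g(x)|^{2}\ud x\gtrsim\#\{k\mid\tfrac{m+1}{2}\leq k\leq m\}\gtrsim m.
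\]
For \eqref{it:n1}, take $K=\infty$ and let $m\to\infty$. For \eqref{it:n2}, take $m=K=\lfloor\log_{4}\lambda\rfloor$.

\eqref{it:n3}: Let $2\leq K<\infty$ and $\nu_{0}\in S^{n-1}$. With notation as in \eqref{eq:plane}, put
\[
g:=\sum_{k=2}^{K}\sum_{\nu\in\Theta_{k}}e_{k,\nu},\qquad g^{\nu_{0}}:=\sum_{k=2}^{K}\ \sum_{\nu\in\Theta_{k},\,|\nu-\nu_{0}|\leq3\cdot2^{-k}}e_{k,\nu}.
\]
These are finite sums of plane waves, so they belong to $\Hi$, and $q(D)$ annihilates them. For each $(\w,\sigma)$, at most one pair $(k,\nu)$ satisfies $\psi_{\w,\sigma}(4^{k}\nu)\neq0$. Hence, for every $x$,
\[
\int_{0}^{1}\int_{S^{n-1}}|\psi_{\w,\sigma}(D)g(x)|^{2}\ud\w\ds=\sum_{k=2}^{K}2^{-k(n-1)}\#\Theta_{k}\eqsim K.
\]
Finitely many unit balls cover $\{|x|\leq1\}\times S^{n-1}$, so $\|g\|_{\Hi}\gtrsim\sqrt{K}$.

On the other hand, $\psi_{\w,\sigma}(D)g^{\nu_{0}}$ is $O(1)$, and it vanishes unless $|\w-\nu_{0}|\lesssim\sqrt{\sigma}$. For fixed $\w$, the set of $x$ with $(x,\w)\in B_{t}(z_{0})$ has measure $O(t^{n+1})$. So \eqref{eq:sparse} holds, and $\|g^{\nu_{0}}\|_{\Hi}\lesssim1$ uniformly in $K$ and $\nu_{0}$.

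By \eqref{eq:supp}, $\ph_{\w}(D)g=\ph_{\w}(D)g^{\nu_{0}}$ whenever $|\w-\nu_{0}|\leq2^{-K}$. Suppose that \eqref{eq:impossible} holds. Applied to $g^{\nu_{0}}$, it shows that $N_{\w}(\ph_{\w}(D)g)\lesssim1$ for almost all $\w$ in this cap. Finitely many such caps cover the sphere, so \eqref{eq:impossible} then gives $\|g\|_{\Hi}\lesssim1$. For large $K$ this is a contradiction.
\end{proof}

\section{Holomorphic characterization}\label{sec:hol}

The weight $w_{\w}$ satisfies
\begin{equation}\label{eq:wder}
|(\w\cdot\nabla)^{\beta}\partial^{\gamma}w_{\w}|\lesssim\lb\xi\rb^{-\frac{|\gamma|}{2}-\beta}w_{\w}.
\end{equation}
For $\beta=0$, this follows from \eqref{eq:w} if $|\gamma|=1$, and from $|\partial^{\gamma}w_{\w}|\lesssim\lb\xi\rb^{1-|\gamma|}$ if $|\gamma|\geq2$. For $\beta>0$, one iterates the identity $\w\cdot\nabla w_{\w}=-\lb\xi\rb^{-1}(w_{\w}-1)$ and uses Leibniz' rule.

The symbols associated with $P$ are not supported in a paraboloid. We will absorb their tails, using that the constant in Lemma \ref{lem:cone} is polynomial in $R$.

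\begin{proposition}\label{prop:absorb}
Let $0<p<\infty$, and let $a$ be an elliptic localizer. Suppose that $g\in\Hp$ has the form $\phi(D)f$, with $\phi\in\Sw$ and $f\in\Sw'$. Then $\|g\|_{\Hp}\lesssim\|U_{a}g\|_{L^{p}(\Sp)}$, with a constant independent of $\phi$ and $f$.
\end{proposition}

\begin{proof}
Let $\kappa\in C^{\infty}_{c}(-1,1)$ equal $1$ on $[0,\frac12]$. For $R\geq1$, put $a'_{\w}:=\kappa(w_{\w}/R)a_{\w}$ and $a'':=a-a'$. On the support of $a''_{\w}$ we have $w_{\w}\geq R/2$. So, by \eqref{eq:wder}, $R^{M+1}a''$ is a localizer with bounds independent of $R$. Proposition \ref{prop:change} gives
\[
\|U_{a''}g\|_{L^{p}}\lesssim[g]_{a'',p}\lesssim R^{-M-1}\|g\|_{\Hp}.
\]
Lemma \ref{lem:cone} applies to each $a'_{\w}(D)g$. Hence
\begin{align*}
\|g\|_{\Hp}\lesssim[g]_{a',p}+[g]_{a'',p}&\lesssim R^{M}\|U_{a}g-U_{a''}g\|_{L^{p}}+[g]_{a'',p}\\
&\lesssim R^{M}\|U_{a}g\|_{L^{p}}+R^{-1}\|g\|_{\Hp}.
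\end{align*}
The last term is finite, and it can be absorbed when $R$ is a large constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]
For $0<r<1$, set
\[
a^{r}_{\w}(\xi):=\lb\xi\rb^{\frac{n-1}{4}}e^{-r(w_{\w}(\xi)-1)},\qquad b^{r}_{\w}(\xi):=e^{-(1-r)\lb\xi\rb}a^{r}_{\w}(\xi)=\lb\xi\rb^{\frac{n-1}{4}}e^{r\w\cdot\xi-\lb\xi\rb}.
\]
Then $Pf(x-ir\w)=U_{b^{r}}f(x,\w)$. By \eqref{eq:wder}, the $a^{r}$ are localizers, uniformly in $r\geq\frac12$. They are uniformly elliptic, because $w_{\w}(\xi)\lesssim1$ on a set of directions of measure $\gtrsim\lb\xi\rb^{-(n-1)/2}$. The $b^{r}$ are localizers uniformly in $0<r<1$. Indeed, $e^{-(1-r)\lb\xi\rb}$ is bounded in $S^{0}$, and for $r\leq\frac12$ the $b^{r}_{\w}$ are bounded in $\Sw$.

Since $b^{r}_{\w}(D)f$ is slowly increasing, Propositions \ref{prop:change} and \ref{prop:bmo} give $\|Pf\|_{\mathcal{O}^{p}(T)}\lesssim\|f\|_{\Hp}$. Also, $P$ is injective on $\Sw'$, because $\lb\xi\rb^{(n-1)/4}e^{-\lb\xi\rb}$ has no zeros.

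Now let $\|u\|_{\mathcal{O}^{p}(T)}=1$. We must find an $f$ with $Pf=u$ and $\|f\|_{\Hp}\lesssim1$. Write $u_{y}:=u(\cdot+iy)$. Let $s:=p$ if $p<\infty$, and $s:=1$ if $p=\infty$. Since $|u|^{s}$ is subharmonic,
\begin{equation}\label{eq:submean}
\sup_{|x'-x|\leq1}|u_{y}(x')|^{s}\lesssim(1-|y|)^{-2n}\int_{|x''-x|\leq2}\int_{|y'|<1}|u(x''+iy')|^{s}\ud y'\ud x''.
\end{equation}
Polar coordinates in $y'$ show that the double integral is $O(1)$. Thus
\begin{equation}\label{eq:growth}
\|u_{y}\|_{L^{\infty}}\lesssim(1-|y|)^{-2n/s}.
\end{equation}
If $p<\infty$, we can also integrate \eqref{eq:submean} in $x$. We then use \eqref{eq:hp}, with $\F^{-1}\phi$ supported in the unit ball, to obtain
\begin{equation}\label{eq:apriori}
\|u_{y}\|_{\HT^{p}}\lesssim(1-|y|)^{-2n/p}.
\end{equation}

By \eqref{eq:growth} and Cauchy's estimates, $y\mapsto u_{y}$ is a $C^{1}$ map into $L^{\infty}$. The Cauchy--Riemann equations give $\partial_{y_{j}}\widehat{u_{y}}=-\xi_{j}\widehat{u_{y}}$, so $\widehat{u_{y}}=e^{-y\cdot\xi}\widehat{u_{0}}$ in $\mathcal{D}'(\Rn)$. Let
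\[
V:=\lb\xi\rb^{-\frac{n-1}{4}}e^{\lb\xi\rb}\widehat{u_{0}}\in\mathcal{D}'(\Rn),
\]
so that $\widehat{u_{-r\w}}=b^{r}_{\w}V$. We claim that $V$ is tempered. For $k\in\Z_{+}$ and $r:=1-2^{-k-1}$,
\[
\chi_{k}V=\int_{S^{n-1}}\chi_{k}e^{(1-r)\lb\xi\rb}\tilde{a}^{r}_{\w}\;\widehat{u_{-r\w}}\ud\w.
\]
The multiplier in this integral is supported in $\{|\xi|\leq2^{k+1}\}$, and its derivatives of order at most $n+1$ are $O(2^{kn})$. So its inverse Fourier transform has $L^{1}$ norm $O(2^{2kn})$. By \eqref{eq:growth}, $\|\F^{-1}(\chi_{k}V)\|_{L^{\infty}}\lesssim2^{2kn(1+1/s)}$. Therefore $\sum_{k}\F^{-1}(\chi_{k}V)$ converges in $\Sw'$ to an $f$ with $\widehat{f}=V$, and $Pf=u$.

Finally, for $\frac12\leq r<1$ let $g_{r}:=e^{-(1-r)\lb D\rb}f$. Then $U_{a^{r}}g_{r}(x,\w)=u(x-ir\w)$. If $p<\infty$, then $[g_{r}]_{a^{r},p}<\infty$ by \eqref{eq:apriori}, so $g_{r}\in\Hp$. Proposition \ref{prop:absorb} now gives $\|g_{r}\|_{\Hp}\lesssim1$, uniformly in $r$. If $p=\infty$, the same bound follows from Theorem \ref{thm:BMO}. Since $g_{r}\to f$ in $\Sw'$ as $r\to1$, we conclude from \eqref{eq:Fatou} and Proposition \ref{prop:change} that $\|f\|_{\Hp}\lesssim1$.
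\end{proof}

\section{Applications}\label{sec:app}

The $L^{1}$ characterization yields analogues of two classical results. The first is a theorem of F.~and M.~Riesz type.

\begin{corollary}
Let $f\in\Sw'(\Rn)$ satisfy $q(D)f\in L^{1}(\Rn)$. Suppose that $\ph_{\w}(D)f$ is a finite measure for almost all $\w$, and that its total variation is an integrable function of $\w$. Then $f\in\Ho$, and almost all of these measures are absolutely continuous.
\end{corollary}

\begin{proof}
By Young's inequality, $\sup_{\sigma}\|Uf_{\sigma}\|_{L^{1}(\Sp)}<\infty$. Apply both statements of Theorem \ref{thm:Lp}.
\end{proof}

The second is a version of the Fefferman--Stein decomposition of $\BMO(\Rn)$.

\begin{corollary}
An $f\in\Sw'(\Rn)$ belongs to $\Hi$ if and only if
\[
f=q(D)g_{0}+\int_{S^{n-1}}\ph_{\w}(D)g(\cdot,\w)\ud\w
\]
in $\Sw'(\Rn)$, for some $g_{0}\in L^{\infty}(\Rn)$ and $g\in L^{\infty}(\Sp)$. The infimum of $\|g_{0}\|_{L^{\infty}}+\|g\|_{L^{\infty}}$ over these representations is equivalent to $\|f\|_{\Hi}$.
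\end{corollary}

\begin{proof}
By \cite[Propositions 6.6 and 6.8]{HPR}, $\Sw(\Rn)$ is dense in $\Ho$, and $\Hi=(\Ho)^{*}$ under the distributional pairing. By Theorem \ref{thm:main}\eqref{it:one}, the map $h\mapsto(q(D)h,Uh)$ is an isomorphic embedding of $\Ho$ into $L^{1}(\Rn)\oplus L^{1}(\Sp)$. By the Hahn--Banach theorem, its transpose maps $L^{\infty}(\Rn)\oplus L^{\infty}(\Sp)$ onto $\Hi$, and the quotient norm is equivalent to the norm of $\Hi$. Since $\ph_{\w}(-\xi)=\ph_{-\w}(\xi)$, the transpose has the stated form after the substitution $\w\mapsto-\w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} P.~Ahern and W.~Rudin, \emph{Bloch functions, BMO, and boundary zeros}, Indiana Univ. Math. J. \textbf{36} (1987).

\bibitem{BdM} L.~Boutet de Monvel, \emph{Convergence dans le domaine complexe des s\'eries de fonctions propres}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{287} (1978).

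\bibitem{Car} L.~Carleson, \emph{Two remarks on $H^{1}$ and BMO}, Adv. Math. \textbf{22} (1976).

\bibitem{CW} R.~R.~Coifman and G.~Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977).

\bibitem{FLRS} Z.~Fan, N.~Liu, J.~Rozendaal and L.~Song, \emph{Characterizations of the Hardy space $\mathcal{H}^{1}_{FIO}(\mathbb{R}^{n})$ for Fourier integral operators}, Studia Math. \textbf{270} (2023); arXiv:1908.01448.

\bibitem{FS} C.~Fefferman and E.~M.~Stein, \emph{$H^{p}$ spaces of several variables}, Acta Math. \textbf{129} (1972).

\bibitem{Gol} D.~Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. \textbf{46} (1979).

\bibitem{GLY} L.~Grafakos, L.~Liu and D.~Yang, \emph{Vector-valued singular integrals and maximal functions on spaces of homogeneous type}, Math. Scand. \textbf{104} (2009).

\bibitem{HPR} A.~Hassell, P.~Portal and J.~Rozendaal, \emph{Off-singularity bounds and Hardy spaces for Fourier integral operators}, Trans. Amer. Math. Soc. \textbf{373} (2020); arXiv:1811.11376.

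\bibitem{LRSwave} N.~Liu, J.~Rozendaal and L.~Song, \emph{$\mathcal{H}^{1}$ and $\mathrm{bmo}$ regularity for wave equations with rough coefficients}, arXiv:2502.02511.

\bibitem{LRS} N.~Liu, J.~Rozendaal and L.~Song, \emph{The Hardy spaces $\mathcal{H}^{p}_{FIO}(\mathbb{R}^{n})$ for Fourier integral operators for $p<1$}, arXiv:2508.13243.

\bibitem{Roz} J.~Rozendaal, \emph{Characterizations of Hardy spaces for Fourier integral operators}, Rev. Mat. Iberoam. \textbf{37} (2021); arXiv:1907.02680.

\bibitem{Ryc} V.~S.~Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. \textbf{227} (1999).

\bibitem{Smith} H.~F.~Smith, \emph{A Hardy space for Fourier integral operators}, J. Geom. Anal. \textbf{8} (1998).

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Tri} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

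\bibitem{DUll} D.~C.~Ullrich, \emph{Radial divergence in BMOA}, Proc. London Math. Soc. (3) \textbf{68} (1994).

\bibitem{TUll} T.~Ullrich, \emph{Continuous characterizations of Besov--Lizorkin--Triebel spaces and new interpretations as coorbits}, J. Funct. Spaces Appl. (2012).

\bibitem{Zel} S.~Zelditch, \emph{Pluri-potential theory on Grauert tubes of real analytic Riemannian manifolds, I}, arXiv:1107.0463.

\end{thebibliography}

\end{document}
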